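\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Syndetic sets of zero multiplicative density]{Syndetic sets of zero multiplicative density and geometric-progression-free sets with small gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a set of positive integers with gaps at most $2$ that has zero multiplicative upper Banach density in every coset of every non-trivial multiplicative subsemigroup of $\N$. This answers a question of Glasscock, Koutsogiannis, and Richter, which is the density form of the problem of whether syndetic sets contain long geometric progressions. The example is a set of return times in a minimal system. In minimal distal systems, by contrast, we show that the return time sets of every point have positive multiplicative density in a coset. We also construct sets with no three-term geometric progression whose gaps are $\exp(O(\sqrt{\log\log n}))$ for integer ratios and $O((\log n)^{2+\eps})$ for rational ratios. The previous bound in both cases was $\exp(O(\sqrt{\log n}))$.
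\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

A subset of $\N=\{1,2,\ldots\}$ is \emph{syndetic} if it has bounded gaps. The basic dynamical examples are the return time sets
\[R(x,U):=\{n\in\N \mid T^nx\in U\},\]
where $(X,T)$ is a minimal system, $x\in X$, and $U\subseteq X$ is non-empty and open.

Beiglb\"ock, Bergelson, Hindman, and Strauss \cite{BBHS} asked whether every syndetic set contains arbitrarily long geometric progressions. Glasscock, Koutsogiannis, and Richter \cite{GKR} showed that several classes of syndetic sets have a stronger property: they have positive multiplicative upper Banach density $d^*_{nS}$ in a coset $nS$ of a multiplicative subsemigroup $S\neq\{1\}$ of $\N$. They asked whether all syndetic sets do \cite[Question 9.5]{GKR}. Our main result shows that the answer is no, even for return time sets.

Let $p_1<p_2<\cdots$ be the primes. Call $A\subseteq\N$ \emph{multiplicatively sparse} if for every $r\in\N$ there is a constant $C_r$ such that for all $n\in\N$ and all integers $J\geq3$,
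\begin{equation}\label{eq:sparse}
\big|A\cap\{np_1^{e_1}\cdots p_r^{e_r}\mid 0\leq e_1,\ldots,e_r\leq J\}\big|\leq C_r\log J\log\log J.
\end{equation}

\begin{theorem}\label{thm:main}
For every $K\geq2$ there are a minimal subshift $(X,T)$, a point $x\in X$, and a clopen set $U\subseteq X$ such that $A=R(x,U)$ is multiplicatively sparse and omits at most one of any $K$ consecutive positive integers. In particular, $A$ has gaps at most $2$, and $d^*_{nS}(A)=0$ for every $n\in\N$ and every multiplicative subsemigroup $S\neq\{1\}$ of $\N$.
\end{theorem}

This answers both parts of \cite[Question 9.5]{GKR} in the negative.

The main dynamical theorems of \cite{GKR} concern a residual set of points $x$. Theorem \ref{thm:main} shows that a density theorem for general minimal systems must exclude some points. Our second result is that in distal systems no points need to be excluded. Write $S_{N,1}$ for the semigroup of positive integers congruent to $1$ modulo $N$.

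\begin{theorem}\label{thm:distal}
Let $(X,T)$ be a minimal distal system and $U\subseteq X$ be non-empty and open. There are $N\in\N$ and $\eta>0$ such that for every $x\in X$ there is $n\in\{1,\ldots,N\}$ with $d^*_{nS_{N,1}}(R(x,U))\geq\eta$.
\end{theorem}

This removes the residual set from \cite[Theorem 1.3]{GKR}. Positive density in a coset yields arbitrarily long geometric progressions \cite[Theorem 2.4]{GKR}, so it also gives a positive answer to \cite[Question 9.2]{GKR} for distal systems. The case of nilsystems is \cite[Corollary 7.3]{GKR}.

A set is \emph{IP$^*$} if it meets the set of finite sums of every infinite sequence in $\N$. Return time sets in minimal distal systems contain translates of IP$^*$ sets \cite[Theorem 9.11]{F81}, and translates of the more restrictive IP$^*_r$ sets have positive density in a coset \cite[Theorem 1.4]{GKR}. The natural common generalization of that theorem and Theorem \ref{thm:distal} is false.

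\begin{theorem}\label{thm:ip}
There is an IP$^*$ set $A'\subseteq\N$ such that $A'+1$ is multiplicatively sparse.
\end{theorem}

Finally, we consider sets that avoid geometric progressions altogether. A set \emph{has gaps $O(g(n))$} if for some $C$ it meets $(n,n+Cg(n)]$ for all large $n$.

\begin{theorem}\label{thm:gaps}
Let $\eps>0$.
\begin{enumerate}
\item There is a set with gaps $\exp(O(\sqrt{\log\log n}))$ that contains no configuration $\{a,ay,ay^2\}$ with $y\geq2$.
\item There is a syndetic set in which every geometric progression of ratio $y\geq2$ has at most $(1+\eps)\log_2\log_2y+O_\eps(1)$ terms.
\item There is a set with gaps $O((\log n)^{2+\eps})$ that contains no configuration $\{a,ay,ay^2\}$ with $y>1$ rational.
\end{enumerate}
\end{theorem}

\subsection{Motivation and historical context}

All of these results are directed at the following problem, which we do not settle.

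\begin{question}[\cite{BBHS}]\label{q:bbhs}
Must a subset of $\N$ with bounded gaps contain geometric progressions of every finite length?
\end{question}

The evidence for a positive answer has come largely from dynamics. In any minimal system, the return time sets of a residual set of points contain long geometric progressions \cite[Theorem 1.1]{GKR}. Glasscock \cite{G} later showed that such sets even have multiplicative density $1$ in a coset. This suggested a route to Question \ref{q:bbhs}: prove that a syndetic set is multiplicatively dense somewhere, and then apply Szemer\'edi's theorem. Theorem \ref{thm:main} closes that route. The closest earlier example we know of is announced in a footnote to \cite[Question 9.6]{GKR}. It is a set with gaps at most $2$ that has density less than $1$ in each coset $nS_{N,1}$.

From the other side, one asks how small the gaps of a set without geometric progressions can be. He \cite{He1} obtained gaps $\exp(O(\log n/\log\log n))$ for six-term progressions, and $O(n^\eps)$ for three-term progressions of integer ratio. McNew \cite{M} improved this to $\exp((2\sqrt{\log2}+o(1))\sqrt{\log n})$ for three-term progressions of rational ratio. As far as we know, this was the best bound for integer ratios as well. For comparison, the primes would give $O(\log^2n)$ under Cram\'er's conjecture, and the squarefree numbers have gaps $\gg\log n/\log\log n$ infinitely often.

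For bounded gaps, He \cite{He2} found syndetic sets whose geometric progressions in $[1,N]$ have length at most $\eps\log N$. For ratios at least $2$, Theorem \ref{thm:gaps}(2) lowers this to $O(\log\log N)$.

The idea behind Theorem \ref{thm:main} is simple. Deleting all multiples of a high power of each prime leaves a multiplicatively sparse set, but the Chinese Remainder Theorem then produces long gaps. We instead delete an integer only if it is more highly divisible than all of its images under inhomogeneous affine maps with small coefficients. This is done at infinitely many scales, with larger scales taking priority. Among the small dilates of a highly divisible integer, each prime can prevent deletion in only one small cluster, and all larger scales together in only one more.

Theorem \ref{thm:distal} combines the Haar measure of Milnes and Pym \cite{MP} with a covering argument in the spirit of \cite[Lemma 8.1]{F63} and \cite[Lemma 3.5]{GKR}. Theorem \ref{thm:gaps} uses Behrend's spheres \cite{Beh} and a coloring of Beck \cite{Beck}. As in \cite{He1,M}, the proof of its third part is probabilistic and relies on independence within short intervals.

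\subsection{Outline of the paper}

Section \ref{sec:prelim} contains definitions and two lemmas. Theorems \ref{thm:main}, \ref{thm:distal}, \ref{thm:ip}, and \ref{thm:gaps} are proved in Sections \ref{sec:minimal}, \ref{sec:distal}, \ref{sec:ip}, and \ref{sec:gaps}, respectively. Section \ref{sec:questions} lists what remains open.

\section{Definitions and preliminary results}\label{sec:prelim}

We write $v_p(n)$ for the exponent of the prime $p$ in $n$, with $v_p(0)=\infty$.

\subsection{Multiplicative density}

Following \cite[Definition 2.2]{GKR}, for a multiplicative subsemigroup $S\subseteq\N$, $n\in\N$, and $A\subseteq\N$, put
\[d^*_{nS}(A):=\sup\{\alpha\geq0\mid \forall F\subseteq nS\text{ finite},\ \exists s\in S,\ |sF\cap A|\geq\alpha|F|\}.\]

\begin{lemma}\label{lem:zero}
If $A$ is multiplicatively sparse and $S\neq\{1\}$, then $d^*_{nS}(A)=0$ for all $n\in\N$.
\end{lemma}

\begin{proof}
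Take $y\in S$ with $y\geq2$, and let $F=\{ny,\ldots,ny^J\}$. By \eqref{eq:sparse} with $yJ$ in place of $J$, we have $|sF\cap A|=O_y(\log J\log\log J)$ uniformly in $s$. Let $J\to\infty$.
\end{proof}

\subsection{Multiplicative distance and affine links}

For $n,n'\in\N$, write $n'/n=u/v$ in lowest terms and put $\rho(n,n'):=\log_2\max(u,v)$. This is a metric on $\N$. Diameters of subsets of $\N$ are always taken with respect to $\rho$.

Let $R\geq1$. Two integers $n,w$, possibly equal, are \emph{$R$-linked} if there are integers $a,b,c$ with
\begin{equation}\label{eq:link}
an-cw=b,\qquad 1\leq a,c\leq2^R,\qquad 1\leq|b|\leq2^R.
\end{equation}
The condition $b\neq0$ is essential. The relation is symmetric and persists when $R$ is increased, and each integer is $R$-linked to finitely many integers. Distinct integers that differ by at most $2^R$ are $R$-linked. Any common divisor of two $R$-linked integers is at most $2^R$.

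A subset of $\Z$ is \emph{$R$-separated} if no two of its elements, equal or not, are $R$-linked. For example, $\{0\}$ is $R$-separated for every $R$.

\begin{lemma}\label{lem:link}
Let $n_1,n_2\in\N$ satisfy $\rho:=\rho(n_1,n_2)>2R$. If $n_1$ is $R$-linked to $w_1$ and $n_2$ is $R$-linked to $w_2$, then $w_1$ and $w_2$ are $3\rho$-linked.
\end{lemma}

\begin{proof}
Write $un_1=vn_2$ with $u,v$ coprime and $\max(u,v)=2^\rho$, and write $a_in_i-c_iw_i=b_i$ as in \eqref{eq:link}. Then
\begin{equation}\label{eq:compose}
(ua_2c_1)w_1-(va_1c_2)w_2=va_1b_2-ua_2b_1.
\end{equation}
If the right hand side vanished, then $u\mid a_1b_2$ and $v\mid a_2b_1$, giving $\rho\leq2R$. So it is non-zero. Both coefficients and the right hand side have absolute value at most $2^{\rho+2R+1}\leq2^{3\rho}$.
\end{proof}

\subsection{Topological dynamics}\label{sec:ellis}

A \emph{system} $(X,T)$ is a continuous self-map of a compact metric space. It is \emph{minimal} if every forward orbit is dense, and \emph{distal} if the orbits of any two distinct points stay a positive distance apart. Powers and finite products of distal systems are distal.

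For a distal system, let $E(T)$ be the closure of $\{T^k\mid k\in\N\}$ in $X^X$ with the topology of pointwise convergence. By a theorem of Ellis \cite{E}, the compact space $E(T)$ is a group under composition. The element $T$ is central, and each right translation $p\mapsto pq$ is continuous. If the system is minimal, then $E(T)x=X$ for every $x\in X$.

Milnes and Pym constructed a Haar measure on every compact right topological group whose topological center contains a countable dense subset of the group. In $E(T)$ the powers of $T$ form such a subset, which gives the following statement.

\begin{theorem}[\cite{MP}]\label{thm:haar}
If $(X,T)$ is distal, there is a regular Borel probability measure $\lambda$ on $E(T)$ such that $\lambda(Vq)=\lambda(V)$ for all Borel $V\subseteq E(T)$ and all $q\in E(T)$.
\end{theorem}

\section{Results on minimal systems}\label{sec:minimal}

\subsection{The construction}

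Fix an integer $R_0\geq1$ with $2^{R_0}\geq K$. For $m\geq1$, define successively
\begin{gather*}
B_m:=(m+1)2^{m(R_{m-1}+1)},\qquad \Lambda_m:=(2^{R_{m-1}})!,\qquad h_m:=4B_m^2\Lambda_m^m,\\
M_m:=\Lambda_m^m(p_1\cdots p_m)^{4h_m},\qquad R_m:=5m^2h_m.
\end{gather*}
Then $h_{m+1}\geq2^{h_m}$. Since $p_1\cdots p_m\leq2^{m^2}$, we also have
\begin{equation}\label{eq:param}
M_m>2B_m^2\qquad\text{and}\qquad B_m^2(M_m+2)\leq h_m2^{4m^2h_m}\leq2^{R_m}.
\end{equation}

We measure the divisibility of $n\in\Z$ at scale $m$ by
\[\sigma_m(n):=\min\Big\{4h_m,\ \max_{i\leq m}v_{p_i}(n)\log_2p_i\Big\}.\]
This function has period $(p_1\cdots p_m)^{4h_m}$. Its set of strict local maxima,
\[L_m:=\{n\in\Z\mid\sigma_m(n)>\sigma_m(w)\text{ for all $w$ that are $R_{m-1}$-linked to }n\},\]
is $R_{m-1}$-separated. For $Z\subseteq\Z$, put
\[\Phi_m(Z):=Z\cup\{n\in L_m\mid n\text{ is $R_{m-1}$-linked to no element of }Z\}.\]
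If $Z$ is $R_{m-1}$-separated, then so is $\Phi_m(Z)$.

\begin{lemma}\label{lem:exist}
There are sets $\Z\supseteq Z_1\supseteq Z_2\supseteq\cdots$, all containing $0$, such that for every $m\geq1$ the set $Z_m$ is $R_{m-1}$-separated and $Z_m=\Phi_m(Z_{m+1})$.
\end{lemma}

\begin{proof}
Given $k\in\N$, put $Z^k_m=\{0\}$ for $m>k$, and $Z^k_m=\Phi_m(Z^k_{m+1})$ for $m=k,k-1,\ldots,1$. Each $Z^k_m$ contains $0$ and is $R_{m-1}$-separated. Pass to a sequence of $k$ along which, for every $m$, the sets $Z_m^k$ converge in $\{0,1\}^\Z$ to a set $Z_m$. Separation is a closed condition. Each $\Phi_m$ is continuous because every integer has only finitely many $R_{m-1}$-links. So the limits have the required properties.
\end{proof}

For the rest of this section, $A:=\N\setminus Z_1$.

\subsection{Sparseness}

The next lemma is the main step.

\begin{lemma}\label{lem:cover}
Let $m\geq1$, and let $Y\subseteq A$ have diameter $d\leq h_m$. If $\sigma_m(n)>3d$ for all $n\in Y$, then $Y$ is a union of at most $m+1$ sets of diameter at most $4R_{m-1}$.
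\end{lemma}

\begin{proof}
Let $n\in Y$. Since $n\notin Z_m=\Phi_m(Z_{m+1})$, it is $R_{m-1}$-linked to an integer $w$, its \emph{witness}, such that either $w\in Z_{m+1}$ or $\sigma_m(w)\geq\sigma_m(n)>3d$. In the first case, give $n$ type $0$. In the second case, give $n$ a type $i\in\{1,\ldots,m\}$ for which $w$ is divisible by a power of $p_i$ exceeding $2^{3d}$.

Suppose that $n_1,n_2\in Y$ have the same type and $\rho(n_1,n_2)>2R_{m-1}$. By Lemma \ref{lem:link}, their witnesses are $3d$-linked. For type $0$ this is impossible because $3d\leq R_m$ and $Z_{m+1}$ is $R_m$-separated. For the other types it is impossible because the witnesses have a common divisor exceeding $2^{3d}$. So the partition of $Y$ by type has the required property.
\end{proof}

\begin{proposition}\label{prop:sparse}
The set $A$ is multiplicatively sparse.
\end{proposition}

\begin{proof}
Fix $r$, on which all implied constants may depend. A \emph{class} is a set of the form $\{qp_1^{e_1}\cdots p_r^{e_r}\mid e_i\geq0\}$ with $q$ coprime to $p_1\cdots p_r$. Put $\xi(n):=(v_{p_i}(n)\log_2p_i)_{i\leq r}$, and let $\|\cdot\|$ be the supremum norm on $\R^r$. For $n,n'$ in the same class,
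\[\|\xi(n)-\xi(n')\|\leq\rho(n,n')\leq r\|\xi(n)-\xi(n')\|.\]
Subdividing a cube in $\R^r$ therefore gives the following.
\begin{itemize}
\item[$(*)$] If $0<d'\leq d$, then any subset of a class of diameter at most $d$ is a union of at most $(2rd/d')^r$ sets of diameter at most $d'$.
\end{itemize}

Call $Y\subseteq A$ \emph{deep} if it lies in one class and $\|\xi(n)\|>3\diam Y$ for all $n\in Y$. Subsets of deep sets are deep. Let $N_m\leq(h_m+1)^r$ be the largest size of a deep set of diameter at most $h_m$.

For $m>r$ we have $\sigma_m(n)\geq\min\{4h_m,\|\xi(n)\|\}$, so Lemma \ref{lem:cover} applies to every such set. Applying $(*)$ to each of the resulting pieces gives
\[N_m\leq(m+1)\Big(\frac{8rR_{m-1}}{h_{m-1}}\Big)^rN_{m-1}\leq(m+1)(40rm^2)^rN_{m-1}.\]
Hence $N_m=O(2^{m^2})$. If $m$ is large and $h_{m-1}<d\leq h_m$, then $\log_2\log_2d\geq h_{m-3}\geq2^{m^2}$. Thus, for all $d\geq3$, a deep set of diameter at most $d$ has $O(\log\log d)$ elements.

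Now let $Y$ be the intersection in \eqref{eq:sparse}. It lies in one class and has diameter at most $d:=J\log_2(p_1\cdots p_r)$. At most one of its elements has $\|\xi\|<1$. Those with $\|\xi\|>3d$ form a deep set.

For each $j\geq0$ with $2^j\leq3d$, the elements of $Y$ with $2^j\leq\|\xi\|<2^{j+1}$ form a set of diameter at most $r2^{j+1}$. By $(*)$, this is a union of $O(1)$ sets of diameter at most $2^{j-2}$, and each of these is deep.

So, apart from at most one element, $Y$ is a union of $O(\log d)$ deep sets of diameter at most $d$. This proves \eqref{eq:sparse}.
\end{proof}

\subsection{Uniform recurrence}

\begin{proposition}\label{prop:recur}
Let $m\geq1$. Of any two consecutive multiples of $M_m$, at least one, say $s$, satisfies
\[(Z_1-s)\cap[-m,m]=Z_1\cap[-m,m].\]
\end{proposition}

\begin{proof}
Write $B=B_m$, $M=M_m$, and $\Psi=\Phi_1\circ\cdots\circ\Phi_m$, so that $Z_1=\Psi(Z_{m+1})$. We will compare $Z_1$ with $P:=\Psi(\emptyset)$.

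\emph{The set $P$ has period $M$.} Let $i\leq m$, and suppose that $Z$ and $\sigma_i$ have period $Q$. If $an-cw=b$ is an $R_{i-1}$-link, then $c\mid\Lambda_m$ and
\[a(n\pm\Lambda_mQ)-c\big(w\pm(a\Lambda_m/c)Q\big)=b.\]
So the integers linked to $n$ and those linked to $n+\Lambda_mQ$ occupy the same residue classes modulo $Q$. Hence $\Phi_i(Z)$ has period $\Lambda_mQ$. Start from $Q=(p_1\cdots p_m)^{4h_m}$ and apply this $m$ times.

\emph{The map $\Psi$ is local.} Whether $n\in\Psi(Z)$ depends only on which of the integers reachable from $n$ by at most $m$ successive $R_{m-1}$-links belong to $Z$. The relations $an-cw=b$ and $a'w-c'w'=b'$ imply $aa'n-cc'w'=a'b+cb'$. By induction, each reachable $w$ satisfies a relation $an-cw=b$ with $a,c\geq1$ and $a,c,|b|\leq2^{m(R_{m-1}+1)}$, where $b$ may now vanish. It follows that $\Psi(Z)\cap[s-m,s+m]$ depends only on $Z\cap W(s)$, where
\[W(s):=\{w\in\Z\mid |as-cw|\leq B\text{ for some integers }1\leq a,c\leq B\}.\]

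\emph{The sets $Z_1$ and $P$ agree on $[-m,m]$.} We have $W(0)\subseteq[-B,B]$, and $Z_{m+1}$ is $R_m$-separated and contains $0$. So $Z_{m+1}\cap W(0)=\{0\}$, and $Z_1$ agrees with $\Psi(\{0\})$ on $[-m,m]$. Any $w$ that is $R_{m-1}$-linked to $0$ has $0<|w|\leq2^{R_{m-1}}$, and hence $\sigma_m(w)\leq R_{m-1}<4h_m=\sigma_m(0)$. Thus $0\in L_m$. Since $L_m$ is $R_{m-1}$-separated, $\Phi_m(\{0\})=L_m=\Phi_m(\emptyset)$. Therefore $\Psi(\{0\})=P$.

\emph{For any $s$, the set $Z_{m+1}$ misses $W(s)$ or $W(s+M)$.} Otherwise there are $w_1,w_2\in Z_{m+1}$ with $a_1s-c_1w_1=b_1$ and $a_2(s+M)-c_2w_2=b_2$, where $1\leq a_i,c_i\leq B$ and $|b_i|\leq B$. Then
\[(a_1c_2)w_2-(a_2c_1)w_1=a_1a_2M-a_1b_2+a_2b_1.\]
By \eqref{eq:param}, both coefficients and the right hand side lie in $[1,2^{R_m}]$. This contradicts the separation of $Z_{m+1}$.

Finally, if $M\mid s$ and $Z_{m+1}\cap W(s)=\emptyset$, then $Z_1$ agrees with $P$ on $[s-m,s+m]$. The first and third steps now give the conclusion.
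\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in\{0,1\}^\Z$ be the indicator function of $\Z\setminus Z_1$, and let $X$ be its orbit closure under the left shift $T$. By Proposition \ref{prop:recur}, every word of $x$ occurs in $x$ with bounded gaps, so $(X,T)$ is minimal. With $U=\{z\in X\mid z_0=1\}$ we have $R(x,U)=A$. Since $Z_1$ is $R_0$-separated, distinct elements of $Z_1$ differ by more than $K$. The remaining assertions are Proposition \ref{prop:sparse} and Lemma \ref{lem:zero}.
\end{proof}

\section{Results on distal systems}\label{sec:distal}

We first find a finite cover that works for all powers of $T$ at once.

\begin{lemma}\label{lem:distal}
Let $(X,T)$ be minimal and distal, and let $U\subseteq X$ be non-empty and open. Put $E_d=E(T^d)$ and $H=\bigcap_{d\in\N}E_d$. There are $N,\kappa\in\N$ with the following property. For every $x\in X$ there are $n\in\{1,\ldots,N\}$ and $q_1,\ldots,q_\kappa\in H$ such that every $p\in E_N$ satisfies $pq_iT^nx\in U$ for some $i$.
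\end{lemma}

\begin{proof}
Each $E_d$ is a closed subgroup of $E_1$, and $E_1=\bigcup_{j=1}^dT^jE_d$. Since $T$ is central, each $E_d$ is normal. So $H$ is a closed normal subgroup of $E_1$.

Fix $x_0\in U$. For $g\in H$, the set $O_g=\{p\in E_1\mid pgx_0\in U\}$ is open and contains $g^{-1}$. Hence finitely many of these sets, say $O_{g_1},\ldots,O_{g_\kappa}$, cover $H$. The compact sets $E_{d!}$ decrease to $H$, so the same open sets cover $E_N$ for some $N$.

Let $x\in X=E_1x_0$. There are $n\in\{1,\ldots,N\}$ and $g\in E_N$ with $T^nx=gx_0$. Put $q_i=gg_ig^{-1}\in H$. For $p\in E_N$ we have $pq_iT^nx=(pg)g_ix_0$. This lies in $U$ for some $i$ because $pg\in E_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distal}]
Take $N$ and $\kappa$ from Lemma \ref{lem:distal}, and put $\eta=1/\kappa$. Given $x$, take $n$ and $q_1,\ldots,q_\kappa$ from the same lemma. Let $F\subseteq nS_{N,1}$ be finite.

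The map $\tau=\prod_{f\in F}T^{fN}$ of $X^F$ is distal. Let $G=E(\tau)$, and let $\lambda$ be the measure on $G$ given by Theorem \ref{thm:haar}. Every $p\in G$ acts coordinatewise, say $p=(p_f)_{f\in F}$, and $p\mapsto p_f$ is a continuous homomorphism from $G$ onto $E_{fN}$. Consider the open sets
\[V_f:=\{p\in G\mid p_fT^fx\in U\}.\]

Fix $f\in F$. Since $q_i\in H\subseteq E_{fN}$, there is $\tilde q_i\in G$ whose $f$-coordinate is $q_i$. For any $p\in G$,
\[(p\tilde q_i)_fT^fx=(p_fT^{f-n})\,q_iT^nx.\]
Here $p_fT^{f-n}\in E_N$ because $f\equiv n\pmod N$. So $p\tilde q_i\in V_f$ for some $i$. Thus $\kappa$ right translates of $V_f$ cover $G$, and $\lambda(V_f)\geq\eta$.

Integrating the sum of the indicator functions of the $V_f$, we find $F'\subseteq F$ with $|F'|\geq\eta|F|$ and $\bigcap_{f\in F'}V_f\neq\emptyset$. This intersection is open, so it contains $\tau^k$ for some $k\in\N$. This means that $(1+Nk)F'\subseteq R(x,U)$. Since $F$ was arbitrary, $d^*_{nS_{N,1}}(R(x,U))\geq\eta$.
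\end{proof}

\section{Results on IP$^*$ sets}\label{sec:ip}

We rerun the construction of Section \ref{sec:minimal}, with the same parameters, allowing longer links at integers that are congruent to $1$ modulo a large factorial.

\begin{proof}[Proof of Theorem \ref{thm:ip}]
Let $\Omega=\{2,3,\ldots\}$. For $n\in\Omega$, let $\nu(n)$ be the largest $m$ with $\Lambda_m\mid n-1$, or $1$ if there is none. Call $n,w\in\Omega$ \emph{weakly $R$-linked} if \eqref{eq:link} holds with its last condition relaxed to
\[1\leq|b|\leq2^R\max(\nu(n),\nu(w)).\]
Since $\nu(w)\leq\log_2w$, each element has only finitely many weak $R$-links.

Define $L_m$, $\Phi_m$, and separation inside $\Omega$ using weak links. The proof of Lemma \ref{lem:exist}, started from $\emptyset$ instead of $\{0\}$, gives sets $Z_m=\Phi_m(Z_{m+1})\subseteq\Omega$ such that no two elements of $Z_m$ are weakly $R_{m-1}$-linked. Put $A=\Omega\setminus Z_1$ and $A'=A-1$.

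Suppose that $A'$ misses all finite sums of a sequence $x_1,x_2,\ldots$ in $\N$. By the pigeonhole principle, some finite sum $y$ of $x_2,x_3,\ldots$ is divisible by $\Lambda_{x_1}$. Then $\nu(y+1)\geq x_1$, so the elements $y+1$ and $y+1+x_1$ of $Z_1$ are weakly $R_0$-linked. This contradiction shows that $A'$ is IP$^*$.

We claim that Lemma \ref{lem:cover} holds for $A$ with $m+2$ in place of $m+1$. Let $Y$ and $d$ be as in that lemma. As before, each $n\in Y$ has a witness $w$, now weakly $R_{m-1}$-linked to it. An integer with $\nu>m$ is congruent to $1$ modulo $\Lambda_{m+1}$, and so has $\sigma_m=0$. Consequently $\nu(n)\leq m$ for all $n\in Y$, and every witness with $\nu(w)>m$ lies in $Z_{m+1}$.

If $\nu(w)\leq m$, then $n$ and $w$ are $2R_{m-1}$-linked in the original sense. The proof of Lemma \ref{lem:cover}, with Lemma \ref{lem:link} applied for $R=2R_{m-1}$, divides these $n$ into $m+1$ sets of diameter at most $4R_{m-1}$.

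Now let $n_1,n_2\in Y$ have witnesses $w_1,w_2$ with $\nu(w_i)>m$, and suppose that $\rho(n_1,n_2)>2R_{m-1}$. In \eqref{eq:compose}, the coefficients lie in $[1,2^{R_m}]$, and the right hand side has absolute value at most $2^{R_m}\max(\nu(w_1),\nu(w_2))$. Since $w_1,w_2\in Z_{m+1}$, the right hand side must vanish. Reducing modulo $\Lambda_{m+1}\geq2^{R_m}$ then gives $ua_2c_1=va_1c_2$. This forces $\rho(n_1,n_2)\leq2R_{m-1}$, a contradiction. So the remaining elements of $Y$ form one more set of diameter at most $2R_{m-1}$, which proves the claim.

The proof of Proposition \ref{prop:sparse}, with $m+2$ in place of $m+1$, now shows that $A=A'+1$ is multiplicatively sparse.
\end{proof}

\section{Sets without geometric progressions}\label{sec:gaps}

A family of words is \emph{prefix-free} if none of its members is a proper prefix of another. In both constructions below, each integer is assigned a word from such a family. We keep the integers that ``spell'' their own word, in a way that forces the terms of a geometric progression to have the same word.

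\subsection{Ratios at least 2}

Let $j(n)=\lfloor\log_2n\rfloor$, and let $n=\sum_{i\geq0}\delta_i(n)3^i$ be the ternary expansion of $n$. Let $\chi$ map the non-negative integers into a prefix-free family of binary words, in such a way that $\chi(j)$ determines the parity of $j$. Put
\[A_\chi:=\{n\in\N\mid\delta_0(n)=1\text{ and }\delta_1(n)\delta_2(n)\cdots\text{ begins with }\chi(j(n))\}.\]
On $[2^j,2^{j+1})$, the set $A_\chi$ coincides with a residue class modulo $3^{|\chi(j)|+1}$.

\begin{lemma}\label{lem:digits}
Let $n_1,\ldots,n_\ell\in A_\chi$ be a geometric progression of ratio $y\geq2$, with $\ell\geq3$. Then $j(n_1),\ldots,j(n_\ell)$ is an arithmetic progression on which $\chi$ is constant, and its difference lies in $[1,1+\log_2y]$.
\end{lemma}

\begin{proof}
It suffices to treat three consecutive terms $a,b,c$. Suppose that their ternary digits agree in all positions less than $i\geq1$. Since $\delta_0=1$,
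\[0=ac-b^2\equiv3^i\big(\delta_i(a)+\delta_i(c)-2\delta_i(b)\big)\pmod{3^{i+1}}.\]
If the three digits in position $i$ lie in $\{0,1\}$, this forces them to be equal. By induction, the shortest of $\chi(j(a)),\chi(j(b)),\chi(j(c))$ is a prefix of the other two. So all three words are equal.

The integer $j(a)+j(c)-2j(b)$ is therefore even. It lies in $(-2,2)$ because $\log_2a+\log_2c=2\log_2b$, so it is zero. The bounds on $j(b)-j(a)$ follow from $b=ay$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}(1)]
We use a coloring version of Behrend's construction. Given $j\geq0$, let $d\geq1$ be least with $j<2^{d^2}$, and let $j_0,\ldots,j_{d-1}$ be the digits of $j$ in base $2^d$. Let $\chi(j)$ consist of the word $1^d0$, then the parities of $j_0,\ldots,j_{d-1}$, and then $\sum_ij_i^2$ written with exactly $3d$ bits. These words form a prefix-free family, and $\chi(j)$ determines the parity of $j$. Since $|\chi(j)|=5d+1=O(\sqrt{\log j})$, the set $A_\chi$ has gaps $\exp(O(\sqrt{\log\log n}))$.

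Suppose that $j+j''=2j'$ and $\chi(j)=\chi(j')=\chi(j'')$. The numbers $t_i=(j_i+j_i''-2j_i')/2$ are integers with $|t_i|<2^d$ and $\sum_it_i2^{di}=0$, so they all vanish. The three digit vectors thus lie on a sphere, with one the midpoint of the other two. Hence they coincide. Lemma \ref{lem:digits} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}(2)]
Beck \cite{Beck} proved that there is a two-coloring of the integers in which, for all large $d$, every monochromatic arithmetic progression of difference $d$ has at most $(1+\eps)\log_2d$ terms. By passing to subprogressions, we get the bound $(1+\eps)\log_2d+O_\eps(1)$ for all $d\geq1$. Let $\chi(j)$ be the two-letter word that records the color and the parity of $j$. Then $A_\chi$ is syndetic, and Lemma \ref{lem:digits} gives the result.
\end{proof}

\subsection{Rational ratios}

The function $j(n)$ does not detect ratios close to $1$. We replace it by $Q(n):=\sum_pv_p(n)^2$. If $ac=b^2$, then
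\begin{equation}\label{eq:convex}
Q(a)+Q(c)-2Q(b)=2\sum_p\big(v_p(b)-v_p(a)\big)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gaps}(3)]
We will obtain the exponent $2+3\eps$, which suffices.

\emph{The random set.} By Behrend's theorem \cite{Beh}, the set $\{0,\ldots,q-1\}$ has a subset $D$ of size $q^{1-o(1)}$ with no non-trivial three-term arithmetic progression. Fix $q$ and $D$ with $(|D|-1)^{1+\eps}\geq4q$. Reserve one letter of $D$. Encode $z\in\N$ by writing it in base $|D|-1$ with the other letters and appending the reserved one. The resulting words $\omega(z)$ are distinct, form a prefix-free family, and satisfy
\[(4q)^{-|\omega(z)|}\geq\gamma z^{-1-\eps},\qquad\text{where }\gamma=(4q)^{-2}.\]

For $i\in\N$ and $p$ prime, let $f_i(p)$ be independent and uniformly distributed in $\R/\Z$. Put $f_i(n)=\sum_pv_p(n)f_i(p)$. For $\delta\in D$, put $I_\delta=[\frac{\delta}{2q},\frac{\delta}{2q}+\frac1{4q})\subseteq[0,\frac12)$. Let $A$ be the set of $n\geq2$ such that, writing $\omega(Q(n))=\omega_1\cdots\omega_\ell$, we have $f_i(n)\in I_{\omega_i}$ for all $i\leq\ell$.

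\emph{No progressions.} Let $a,b,c\in A$ satisfy $ac=b^2$, and let $i$ be at most the length of the shortest of their three words. With representatives in $[0,\frac12)$, the number $f_i(a)+f_i(c)-2f_i(b)$ is an integer in $(-1,1)$, so it is zero. Multiplying by $2q$, we see that the $i$-th letters of the three words satisfy $|\delta_a+\delta_c-2\delta_b|<1$. By the choice of $D$, these letters are equal. So the three words are equal, and $Q(a)=Q(b)=Q(c)$. By \eqref{eq:convex}, $a=b=c$.

\emph{One interval.} Let $L$ be a large integer and $k=\lceil L^{2+3\eps}\rceil$. For an integer $x\in[2^{L-2},2^{L-1})$, let $I=\{x+1,\ldots,x+k\}\subseteq[1,2^L]$.

At most $k/2$ elements of $I$ have all their prime factors at most $k$. This follows from a classical argument of Erd\H{o}s. Let $s$ be the number of such elements. For each prime $p\leq k$, discard an element $n_p\in I$ with $v_p$ maximal. Every other $n\in I$ has $v_p(n)\leq v_p(n-n_p)$, so the product of those among the $s$ elements that remain divides $(k-1)!$. Hence $s\leq\pi(k)+k\log k/\log x\leq k/2$.

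Put $e(n)=\max_pv_p(n)$, so that $Q(n)\leq e(n)L$ on $I$. Let $t=t(x)\in\{1,\ldots,L\}$ be largest such that more than $k/4$ elements of $I$ have $e(n)\geq t$. Then at least $k/4$ elements $n\in I$ have both $e(n)\leq t$ and a prime factor exceeding $k$. Such a prime divides no other element of $I$. So for these $n$, the variables $f_i(n)$ are jointly independent and uniform. Each of these $n$ therefore lies in $A$ independently with probability at least $\gamma(tL)^{-1-\eps}\geq\gamma t^{-1}L^{-1-2\eps}$. This gives
\begin{equation}\label{eq:miss}
\mathbb{P}(A\cap I=\emptyset)\leq\exp\big(-\gamma L^{1+\eps}/(4t)\big).
\end{equation}

\emph{Counting intervals.} We claim that at most $(2k)^{2L/t}$ values of $x$ have $t(x)=t$. This is trivial if $2^t\leq k$, so suppose that $2^t>k$.

Each $p^t$ then divides at most one element of $I$. So there are more than $k/4>L$ primes $p$ for which $p^t$ divides an element of $I$, and each of them is at most $2^{L/t}$. Multiplying them one at a time, we reach a squarefree integer $u$ with $2^{L/t}<u\leq2^{2L/t}$. It has at most $2L/t$ prime factors. Record $u$ and, for each $p\mid u$, the position in $I$ of the multiple of $p^t$. These data determine $x$ modulo $u^t>2^L$, so they determine $x$. There are at most $2^{2L/t}k^{2L/t}$ possible records, which proves the claim.

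By the claim and \eqref{eq:miss}, the probability that $A$ misses $I$ for some $x\in[2^{L-2},2^{L-1})$ is at most
\[\sum_{t=1}^L\exp\Big(\frac Lt\big(2\log(2k)-\tfrac{\gamma}{4}L^\eps\big)\Big)\leq L\exp(-\gamma L^\eps/8)\]
for large $L$. This is summable in $L$. By the Borel--Cantelli lemma, $A$ almost surely has gaps $O((\log n)^{2+3\eps})$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:questions}

What separates Theorem \ref{thm:main} from a negative answer to Question \ref{q:bbhs} is, first of all, uniformity in the ratio. By Szemer\'edi's theorem, a set with no $\ell$-term geometric progression contains $o(J)$ elements of $\{n,ny,\ldots,ny^J\}$, uniformly in $n$ and $y\geq2$. Our syndetic set does this uniformly in $n$ for each fixed $y$. The dependence on $y$ enters in Lemma \ref{lem:cover}, where each prime contributes its own type.

Two smaller questions are left by Theorems \ref{thm:main} and \ref{thm:distal}.

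\begin{question}
Is there a syndetic set for which the left hand side of \eqref{eq:sparse} is bounded in terms of $r$ alone?
\end{question}

\begin{question}
In a totally minimal system, does $R(x,U)$ have positive multiplicative density in some coset of a non-trivial subsemigroup for every point $x$ and every non-empty open set $U$?
\end{question}

\begin{thebibliography}{BBHS}

\bibitem[BBHS]{BBHS} M.~Beiglb\"ock, V.~Bergelson, N.~Hindman, and D.~Strauss, \emph{Multiplicative structures in additively large sets}, J. Combin. Theory Ser. A \textbf{113} (2006), 1219--1242.

\bibitem[Bec]{Beck} J.~Beck, \emph{A remark concerning arithmetic progressions}, J. Combin. Theory Ser. A \textbf{29} (1980), 376--379.

\bibitem[Beh]{Beh} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem[Ell]{E} R.~Ellis, \emph{Distal transformation groups}, Pacific J. Math. \textbf{8} (1958), 401--405.

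\bibitem[Fur1]{F63} H.~Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. \textbf{85} (1963), 477--515.

\bibitem[Fur2]{F81} H.~Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem[Gla]{G} D.~Glasscock, \emph{Simultaneous approximation in nilsystems and the multiplicative thickness of return-time sets}, Adv. Math. (2024).

\bibitem[GKR]{GKR} D.~Glasscock, A.~Koutsogiannis, and F.~K. Richter, \emph{Multiplicative combinatorial properties of return time sets in minimal dynamical systems}, arXiv:1809.08702.

\bibitem[He1]{He1} X.~He, \emph{Geometric progression-free sequences with small gaps}, arXiv:1501.04121.

\bibitem[He2]{He2} X.~He, \emph{Geometric progression-free sequences with small gaps II}, arXiv:1503.06906.

\bibitem[McN]{M} N.~McNew, \emph{Primitive and geometric-progression-free sets without large gaps}, arXiv:1809.08355.

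\bibitem[MP]{MP} P.~Milnes and J.~Pym, \emph{Haar measure for compact right topological groups}, Proc. Amer. Math. Soc. \textbf{114} (1992), 387--393.

\end{thebibliography}

\end{document}
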